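\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Oracle Property of the Cross-Validated Nadaraya--Watson Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nadaraya--Watson estimator ordinarily converges slowly when there are many covariates. Conn and Li showed that if its bandwidth matrix may be singular and is tuned by $K$-fold cross-validation, then its rate in a multi-index model is governed by the number $m$ of indices. We give a short, self-contained proof. One exponential moment controls cross-validation, and one elementary inequality for Gaussian weights controls both the bias and the variance of the estimator. The argument removes the logarithm from the original bound and gives the rate $n^{-2/(m+2)}$. Two exponents in the original statements need correction: the growth of the search radius when $m\le3$, and the power of a Lipschitz constant when that constant is below one. We prove the corrected statements and show by example that the corrections are necessary.
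\end{abstract}

\section{Introduction}

The estimator of \citet{nadaraya} and \citet{watson} predicts a response by averaging the responses observed at nearby covariates. Let $O_i=(X_i,Y_i)\in\R^p\times\R$, $i=1,\dots,n$, be independent with common law $P_0$, and let $\psi(x)=E[Y\mid X=x]$. With a Gaussian kernel and a positive semidefinite matrix $H$, the estimator is
\begin{equation}\label{eq:nw}
\psi_H(x)=\frac{\sum_i \exp\{-(X_i-x)'H(X_i-x)\}\,Y_i}{\sum_i \exp\{-(X_i-x)'H(X_i-x)\}} .
\end{equation}
Here $H$ is an inverse squared bandwidth, so directions in its null space are ignored.

For Lipschitz $\psi$, the minimax rate in mean squared error is $n^{-2/(p+2)}$ \citep{stone82}. \citet{connli} found that cross-validation over $H$ does better when $\psi$ depends on only $m$ linear combinations of the covariates. Their bound is of order $(\log n)^{m/(m+2)}n^{-2/(m+2)}$, and the procedure needs to know neither these combinations nor their number. The proof has two parts. The first is an oracle inequality for a continuum of estimators, obtained from bracketing numbers, a comparison of variances within brackets, two applications of Bernstein's inequality and an integration of tail bounds. The second is a risk bound for the Gaussian kernel, proved in a supplement.

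In this article we keep this division and replace both arguments. For the oracle inequality, we bound one exponential moment and take a maximum over a grid. For the risk bound, we put the test point on the same footing as the training points and use the fact that, for any points $z,z_0,\dots,z_t$ in Euclidean space,
\begin{equation}\label{eq:key}
\sum_{l}\frac{e^{-4\|z_l-z\|^2}}{\sum_i e^{-\|z_i-z_l\|^2}}\le 1 .
\end{equation}
This takes two lines to prove. Averaging it over a Gaussian $z$, at two different scales, bounds the bias and the variance. No truncation of the kernel or partition of the covariate space is needed, and no logarithm is lost. The proofs use no result from the literature beyond Jensen's inequality and a Gaussian integral.

Section~2 states the results and compares them with Theorems 2.1 and 2.2 of Conn and Li, two exponents of which are incorrect as printed. Section~3 gives the counterexamples, and Section~4 discusses earlier work. Section~5 proves the risk bound for a fixed bandwidth, and Section~6 proves the theorems. All references to statements of Conn and Li are to the 2017 arXiv version; we have not compared it with the journal version.

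\section{Main Results}

\subsection{Preliminaries}

\subsubsection{Measuring Predictive Performance}

Let $(X,Y)\sim P_0$ be a new observation, let $P_{0,X}$ be the law of $X$, and put $\theta_{opt}=E(Y-\psi(X))^2$. The excess risk of a square integrable function $f$ is
\[
E(Y-f(X))^2-\theta_{opt}=\int (f-\psi)^2\,dP_{0,X}.
\]
All estimators and selection rules below are taken to be measurable.

\subsubsection{Notation for Cross-Validation}

Let $2\le K\le n$, and let $I_1,\dots,I_K$ be disjoint subsets of $\{1,\dots,n\}$, each of size $v=\lfloor n/K\rfloor$. The $j$th training sample consists of the $t=n-v\ge n/2$ observations outside $I_j$. In the notation of Conn and Li, $v=n\pi$ and $t=n(1-\pi)$.

Consider a family of estimators indexed by $k\in\Xi_n\subset\R^d$, and write $\psi_{k,j}$ for the $k$th estimator fitted to the $j$th training sample. Define
\begin{gather*}
Z_{k,j}(x,y)=(y-\psi_{k,j}(x))^2-(y-\psi(x))^2,\\
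\hat D_j(k)=\frac1v\sum_{i\in I_j}Z_{k,j}(O_i),\qquad
D_j(k)=\int Z_{k,j}\,dP_0=\int(\psi_{k,j}-\psi)^2\,dP_{0,X}.
\end{gather*}
Let $\hat D$ and $D$ be the averages of $\hat D_j$ and $D_j$ over $j$. Up to a term that does not depend on $k$, $\hat D(k)$ is the cross-validation criterion. The quantity $D(k)\ge0$ is the excess of the cross-validation benchmark over $\theta_{opt}$, which Conn and Li write as $\tilde\theta^{CV}_{n(1-\pi)}(k)-\theta_{opt}$. Given $\gamma\ge0$, we let $\hat k\in\Xi_n$ be any selection with $\hat D(\hat k)\le\inf_k\hat D(k)+\gamma$.

\subsection{The Oracle Property}

\subsubsection{An Oracle Inequality for a Continuum of Estimators}

We work under the first three assumptions of Conn and Li.
\begin{itemize}
\item[(A1)] Almost surely, $|Y|\le M$ and $|\psi_{k,j}|\le M$ on the support of $X$, for all $k$ and $j$.
\item[(A2)] The set $\Xi_n$ has finite diameter $L$.
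\item[(A3)] Almost surely, $k\mapsto Z_{k,j}(X,Y)$ is Lipschitz with a nonrandom constant $C$, for all $j$.
\end{itemize}

\begin{theorem}\label{thm:cv}
Under (A1)--(A3), for every $\delta>0$ and every integer $q\ge1$,
\begin{equation}\label{eq:oracle}
ED(\hat k)\le(1+2\delta)\,E\inf_{k\in\Xi_n}D(k)
+\frac{32(1+\delta)^2M^2}{\delta v}\log(2q^d)
+\frac{6(1+\delta)\sqrt d\,CL}{q}+(1+\delta)\gamma .
\end{equation}
In particular, put
\[
c_2=8(1+\delta)^2\Big(\frac{16M^2}{\delta}+\frac{8M^2}{3}\Big),\qquad
s=\frac{16\sqrt d\,(1+2\delta)CLv}{c_2},\qquad c_1=\log(4s^d).
\]
If $c_1>1$, then
\begin{equation}\label{eq:oracle2}
ED(\hat k)\le(1+2\delta)\,E\inf_{k\in\Xi_n}D(k)+\frac{c_1c_2}{v}+(1+\delta)\gamma .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:C}
Theorem 2.1 of Conn and Li has the remainder $4c_1^*c_2/v$, where $c_1^*$ is $c_1$ with $C^2$ in place of $C$. Their assumption (A4) includes $c_1^*>1$. If $C\ge1$, then $C^2$ is also a Lipschitz constant, and \eqref{eq:oracle2} gives their inequality without the factor 4. If $C<1$, it gives their inequality whenever $c_1\ge\frac43d\log(1/C)$, since then $c_1\le4c_1^*$. This holds eventually if $Lv\to\infty$ and the other constants are fixed. For general $C<1$ the form with $C^2$ is false (Section~\ref{sec:exC}), and we assert it only in these two cases.
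\end{remark}

\subsubsection{The Kernel Estimator with a Bandwidth Matrix}

We now take the family \eqref{eq:nw}, indexed by
\[
\Xi_n=\{H \text{ positive semidefinite}:\ \|H\|_F\le\lambda_n\},\qquad \lambda_n>0,
\]
where $\|\cdot\|_F$ is the Frobenius norm. Listing the entries on and below the diagonal identifies $\Xi_n$ with a subset of $\R^d$, $d=p(p+1)/2$. The resulting Euclidean norm satisfies $\|H\|\le\|H\|_F\le\sqrt2\,\|H\|$.

\begin{theorem}\label{thm:main}
Suppose that $|Y|\le M$ and $\|X\|\le B$ almost surely.
\begin{itemize}
\item[(a)] Both $\hat D$ and $D$ attain their minima on $\Xi_n$.
\item[(b)] Assumptions (A1)--(A3) hold with $L\le2\lambda_n$ and $C=64B^2M^2$, and hence also with $C=64\sqrt d\,B^2M^2$. Thus Theorem~\ref{thm:cv} applies, with $\gamma=0$, to any minimizer $\hat H$ of $\hat D$.
\item[(c)] Suppose also that $\psi(x)=\phi(Tx)$, where $T$ is an $m\times p$ matrix with orthonormal rows and $\phi$ is Lipschitz with constant $R$. There is a constant $A$, depending only on $p,M,B,R$, such that
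\begin{equation}\label{eq:rate}
ED(\hat H)\le A\Big\{n^{-2/(m+2)}+\frac1{\lambda_n}+\frac{\log(2+n\lambda_n)}{v}\Big\}.
\end{equation}
In particular, let $K$ be fixed and let $\lambda_n=\sqrt p\,V(n\log n)^{\alpha}$, with $V>0$ and $\alpha\ge2/(m+2)$. Then, for every $j$, both
\[
ED(\hat H)\quad\text{and}\quad ED_j(\hat H)=E\int(\psi_{\hat H,j}-\psi)^2\,dP_{0,X}
\]
are $O(n^{-2/(m+2)})$. The two are equal if the choice among minimizers depends on the data only through the cross-validation criterion.
\end{itemize}
\end{theorem}

\begin{remark}
Conn and Li take $\alpha=1/3$ and state the rate $(\log t)^{m/(m+2)}t^{-2/(m+2)}$. For $m\ge4$, part (c) contains this statement and removes the logarithm. For $m\le3$ their statement is false (Section~\ref{sec:exlambda}). The source of the error is that their Lemma 6.1 calls for an inverse squared bandwidth of order $(n\log n)^{2/(m+2)}$, whereas their proof of part (c) uses the exponent $1/(m+2)$. The choice $\alpha=2/3$ works for every $m$ at once, so the procedure still requires no knowledge of $m$.
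\end{remark}

\section{Counterexamples}

The two examples in this section show that the corrections are necessary. They are not used in the proofs.

\subsection{The Search Radius}\label{sec:exlambda}

Fix $m\le p$ and $b>0$, and let $T$ select the first $m$ coordinates. Put $X=\xi U^b\Theta$, where the three factors are independent, $\xi$ is Bernoulli$(1/2)$, $U$ is uniform on $(0,1)$, and $\Theta$ is uniform on the unit sphere in the first $m$ coordinates. Put $Y=\|TX\|=\|X\|$. This is a bounded $m$-index model with $R=1$.

If $\|H\|_F\le\lambda$, then $0\le X_i'HX_i\le\lambda Y_i^2$, and so
\[
\psi_{H,j}(0)\ge\frac1t\sum_{i\notin I_j}Y_ie^{-\lambda Y_i^2}.
\]
The right side does not involve $H$. For $\lambda\ge1$, its mean is at least
\[
\frac1{2e}\int_0^{\lambda^{-1/(2b)}}u^b\,du=\frac{\lambda^{-(b+1)/(2b)}}{2e(b+1)} .
\]
Since $\psi(0)=0$ and $P(X=0)=1/2$, Jensen's inequality shows that every data-dependent choice $\hat H\in\Xi_n$ satisfies
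\[
ED_j(\hat H)\ge\frac{\lambda_n^{-1-1/b}}{8e^2(b+1)^2}\qquad(\lambda_n\ge1).
\]
If $0<\alpha<2/(m+2)$, choose $b$ with $\alpha(1+1/b)<2/(m+2)$. The risk then exceeds $n^{-2/(m+2)}$ by a power of $n$, so the condition on $\alpha$ in Theorem~\ref{thm:main} is sharp. For $\alpha=1/3$ and $m\le3$, the value $b=10$ suffices.

\subsection{The Lipschitz Constant}\label{sec:exC}

Let $Y=0$ and let $X$ be uniform on $2n$ points. Index the $N=4^n$ functions from these points to $\{0,1\}$ by $k=\epsilon,2\epsilon,\dots,N\epsilon$, and interpolate linearly in $k$. Regard the resulting functions as estimators that ignore their training sample. Then (A1)--(A3) hold with $d=M=1$, $L=(N-1)\epsilon$ and $C=2/\epsilon$.

Take $\delta=1$. Since $C^2L=4(N-1)/\epsilon$, we can choose $\epsilon$ so that $c_1^*=2$, and (A4) of Conn and Li then holds. The indicator of the unsampled points minimizes $\hat D$ and has $D\ge1/2$, whereas the zero function has $D=0$. The inequality with $C^2$ would therefore give $1/2\le8c_2/v$, which fails for large $v$.

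\section{Discussion}

The oracle property is due to \citet{connli}. From them we also take the comparison with the matrix $hT'T$ and the verification of (A3) by differentiation. For diagonal bandwidth matrices, \citet{hall} had shown that cross-validation smooths out irrelevant regressors. More recently, \citet{moriyama} derived pointwise error expansions for diverging bandwidth matrices in multi-index models, under assumptions on densities. Theorem~\ref{thm:main} concerns a data-driven matrix and requires no density.

Oracle inequalities for cross-validation over finite families appear in \citet{gyorfi}, \citet{dudoit} and \citet{vdv}. \citet{lecue} treat continuous families by entropy methods, and \citet{feng} build on their work for families that are Lipschitz in the tuning parameter. The devices in our proof of Theorem~\ref{thm:cv} are standard. Absorbing the variance of the excess loss into its mean is familiar from \citet{barron}, and the bound on an expected maximum by Jensen's inequality can be found in \citet{blm}. Applied directly on a grid, they make brackets, entropy integrals and tail probabilities unnecessary.

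Exchanging the test point with a training point goes back to \citet{stone77}. Lemma~\ref{lem:gauss} is a Gaussian counterpart of the covering lemmas of \citet{dw}, \citet{ss} and \citet{dk}, which are proved by covering space with small balls or cubes. Kernel estimates with a deterministic bandwidth are also known to attain the rate without a logarithm; see \citet[Theorem 5.2]{gyorfi} and \citet{kkw}. What we contribute here is the route through \eqref{eq:key}, which we have not seen elsewhere. It needs no geometry, has explicit constants, and handles the bias and the variance together.

The proof of Theorem~\ref{thm:cv} applies unchanged to any fixed weighted average of splits of equal size, such as repeated $K$-fold cross-validation. As in the original paper, the results concern estimators fitted to the training samples, and they give no useful bound for leave-one-out cross-validation.

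\section{Rate of Convergence for a Fixed Bandwidth}

\subsection{An Inequality for Gaussian Weights}

\begin{lemma}\label{lem:gauss}
Let $z_0,\dots,z_t\in\R^m$ and $S_l=\sum_{i=0}^te^{-\|z_i-z_l\|^2}$. For all $z\in\R^m$ and $r\ge1$,
\[
\sum_{l=0}^t\frac{e^{-4\|z_l-z\|^2/r}}{S_l}\le r^{m/2}.
\]
\end{lemma}

\begin{proof}
Put $g_l=e^{-2\|z_l-z\|^2}$. Since $\|z_i-z_l\|^2\le2\|z_i-z\|^2+2\|z_l-z\|^2$, we have $S_l\ge g_l\sum_ig_i$. Hence $\sum_lg_l^2/S_l\le1$, which is the case $r=1$. Apply this case at $z+W$, where $W\sim N(0,\frac{r-1}8I_m)$, and take expectations using
$Ee^{-4\|u-W\|^2}=r^{-m/2}e^{-4\|u\|^2/r}$.
\end{proof}

\subsection{The Risk Bound}

\begin{lemma}\label{lem:risk}
Under the assumptions of Theorem~\ref{thm:main}(c), let $H=hT'T$ with $h>0$, and fit $\psi_H$ to $O_1,\dots,O_t$. Then
\[
E\int(\psi_H-\psi)^2\,dP_{0,X}\le\frac{8^{m/2}R^2}{h}+\frac{5eM^2(1+4hB^2)^{m/2}}{t+1}.
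\]
\end{lemma}

\begin{proof}
Let $X_0$ be an independent test point. Put $z_i=\sqrt h\,TX_i$ for $0\le i\le t$, and define $S_l$ as in Lemma~\ref{lem:gauss}. Then $\psi_H(X_0)=\sum_{i\ge1}w_iY_i$, where $w_i=e^{-\|z_i-z_0\|^2}/(S_0-1)$ and $\sum_{i\ge1}w_i=1$. Let
\[
\rho=E\big[(\psi_H(X_0)-\psi(X_0))^2\mid X_0,\dots,X_t\big].
\]
Given the covariates, the $Y_i$ are independent, with means $\psi(X_i)$ and variances at most $M^2$. Splitting $\rho$ into variance and squared bias, and applying Jensen's inequality to the latter, gives
\[
\rho\le M^2\sum_{i\ge1}w_i^2+\frac{R^2}h\sum_{i\ge1}w_i\|z_i-z_0\|^2 .
\]
Multiply by $S_0-1$, and use $(S_0-1)w_i\le1$ in the first sum and $ue^{-u}\le e^{-u/2}$ in the second. Adding the trivial bound $\rho\le4M^2$ yields
\[
S_0\,\rho\le5M^2+\frac{R^2}h\sum_{i=0}^te^{-\|z_i-z_0\|^2/2}.
\]
Now divide by $S_0$. Because $z_0,\dots,z_t$ are exchangeable, the expectation of the resulting bound is unchanged when the index $0$ is replaced by any $l$. Averaging over $l$, we obtain
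\[
E\rho\le\frac1{t+1}\,E\bigg[5M^2\sum_{l=0}^t\frac1{S_l}
+\frac{R^2}h\sum_{i=0}^t\sum_{l=0}^t\frac{e^{-\|z_l-z_i\|^2/2}}{S_l}\bigg].
\]
By Lemma~\ref{lem:gauss} with $z=z_i$ and $r=8$, each inner sum in the second term is at most $8^{m/2}$. For the first term take $z=0$ and $r=1+4hB^2$. Then $4\|z_l\|^2/r\le1$, so the lemma gives $\sum_l1/S_l\le e(1+4hB^2)^{m/2}$.
\end{proof}

\section{Proofs for Section 2}

\subsection{Proof of Theorem~\ref{thm:cv}}

\begin{proof}
Put $a=\delta/(1+\delta)$, $\tau=a/(16M^2)$ and
\[
F_j(k)=|\hat D_j(k)-D_j(k)|-aD_j(k).
\]
Fix $k$ and $j$, and condition on the $j$th training sample. The variable
\[
Z=Z_{k,j}(X,Y)=(\psi(X)-\psi_{k,j}(X))\,(2Y-\psi(X)-\psi_{k,j}(X))
\]
has mean $\mu=D_j(k)$, and (A1) gives $|Z|\le4M^2$ and $EZ^2\le16M^2\mu$. Since $e^u\le1+u+u^2$ for $|u|\le1$,
\[
Ee^{\pm\tau Z}\le1\pm\tau\mu+\tau a\mu\le e^{\tau(\pm\mu+a\mu)}.
\]
Multiplying over the $v$ independent validation observations and adding the two signs shows that $Ee^{v\tau F_j(k)}\le2$. The same bound then holds unconditionally.

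Enclose $\Xi_n$ in a cube of side $L$ and cut it into $q^d$ equal subcubes. Form a set $G$ by choosing one point of $\Xi_n$ from each subcube that meets $\Xi_n$. By Jensen's inequality,
\[
E\max_{k\in G}F_j(k)\le\frac1{v\tau}\log\sum_{k\in G}Ee^{v\tau F_j(k)}\le\frac{\log(2q^d)}{v\tau}.
\]
Every point of $\Xi_n$ is within $\sqrt d\,L/q$ of $G$, and $F_j$ is $3C$-Lipschitz by (A3). Hence $\Delta=K^{-1}\sum_j\sup_{k\in\Xi_n}F_j(k)$ satisfies
\[
E\Delta\le\frac{\log(2q^d)}{v\tau}+\frac{3\sqrt d\,CL}{q}.
\]
By the triangle inequality, $|\hat D-D|\le aD+\Delta$ throughout $\Xi_n$. Thus, for every $k\in\Xi_n$,
\[
(1-a)D(\hat k)\le\hat D(\hat k)+\Delta\le\hat D(k)+\gamma+\Delta\le(1+a)D(k)+\gamma+2\Delta .
\]
Take the infimum over $k$, multiply by $1+\delta$ and take expectations. This proves \eqref{eq:oracle}.

For \eqref{eq:oracle2}, choose $q=\max\{1,\lfloor s\rfloor\}$. Then $s\le2q$, and $\log(2q^d)\le c_1$ because $c_1>1$. The two middle terms of \eqref{eq:oracle} are therefore at most $c_1c_2/(4v)$ and $3c_2/(4v)$, and their sum is at most $c_1c_2/v$.
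\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The estimator is a weighted average $\psi_H(x)=\sum_iw_iY_i$, so (A1) holds, and clearly $L\le2\lambda_n$. For a symmetric matrix $\Gamma$ and $\|x\|\le B$,
\[
\bigg|\frac{d}{du}\psi_{H+u\Gamma}(x)\Big|_{u=0}\bigg|
=\Big|\sum_iw_i\,(Y_i-\psi_H(x))\,(X_i-x)'\Gamma(X_i-x)\Big|\le8MB^2\|\Gamma\|_F .
\]
The squared loss is $4M$-Lipschitz in the prediction on $[-M,M]$, and $\Xi_n$ is convex. Hence (A3) holds with the constant $32\sqrt2\,B^2M^2\le64B^2M^2$. In particular, $\hat D$ and $D$ are continuous on the compact set $\Xi_n$. This proves (a) and (b).

For (c), let $h=\min\{n^{2/(m+2)},\lambda_n/\sqrt m\}$. Since $\|T'T\|_F=\sqrt m$, the matrix $hT'T$ lies in $\Xi_n$. By Lemma~\ref{lem:risk} and $t\ge n/2$,
\[
E\inf_{H\in\Xi_n}D(H)\le ED(hT'T)
\le8^{m/2}R^2\Big(n^{-2/(m+2)}+\frac{\sqrt m}{\lambda_n}\Big)+10eM^2(1+4B^2)^{m/2}\,n^{-2/(m+2)} .
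\]
Substitute this in \eqref{eq:oracle} with $\delta=1$, $\gamma=0$ and $q=\lceil n\lambda_n\rceil$. As $L/q\le2/n$ and $\log(2q^d)\le(d+1)\log(2+n\lambda_n)$, we obtain \eqref{eq:rate}. For fixed $K$ and the stated $\lambda_n$, each term in \eqref{eq:rate} is $O(n^{-2/(m+2)})$.

Finally, $D_j\le KD$, which gives the same rate for each fold. Permuting the $K$ blocks of validation observations preserves both the law of the data and the criterion, and it permutes the $D_j$. So if $\hat H$ is a function of the criterion, all the $ED_j(\hat H)$ equal $ED(\hat H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barron(1991)]{barron}
Barron, A. R. (1991). Complexity regularization with application to artificial neural networks. In \emph{Nonparametric Functional Estimation and Related Topics}, 561--576. Kluwer.

\bibitem[Boucheron et al.(2013)]{blm}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

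\bibitem[Conn and Li(2017)]{connli}
Conn, D. and Li, G. (2017). An oracle property of the Nadaraya--Watson kernel estimator for high dimensional nonparametric regression. arXiv:1711.09200. Journal version: \emph{Scand. J. Stat.} \textbf{46} (2019), 735--764.

\bibitem[Devroye and Krzy\.zak(1989)]{dk}
Devroye, L. and Krzy\.zak, A. (1989). An equivalence theorem for $L_1$ convergence of the kernel regression estimate. \emph{J. Statist. Plann. Inference} \textbf{23}, 71--82.

\bibitem[Devroye and Wagner(1980)]{dw}
Devroye, L. and Wagner, T. J. (1980). Distribution-free consistency results in nonparametric discrimination and regression function estimation. \emph{Ann. Statist.} \textbf{8}, 231--239.

\bibitem[Dudoit and van der Laan(2005)]{dudoit}
Dudoit, S. and van der Laan, M. J. (2005). Asymptotics of cross-validated risk estimation in estimator selection and performance assessment. \emph{Stat. Methodol.} \textbf{2}, 131--154.

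\bibitem[Feng and Simon(2019)]{feng}
Feng, J. and Simon, N. (2019). An analysis of the cost of hyper-parameter selection via split-sample validation, with applications to penalized regression. arXiv:1903.12297.

\bibitem[Gy\"orfi et al.(2002)]{gyorfi}
Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

\bibitem[Hall et al.(2007)]{hall}
Hall, P., Li, Q. and Racine, J. S. (2007). Nonparametric estimation of regression functions in the presence of irrelevant regressors. \emph{Rev. Econ. Stat.} \textbf{89}, 784--789.

\bibitem[Kohler et al.(2009)]{kkw}
Kohler, M., Krzy\.zak, A. and Walk, H. (2009). Optimal global rates of convergence for nonparametric regression with unbounded data. \emph{J. Statist. Plann. Inference} \textbf{139}, 1286--1296.

\bibitem[Lecu\'e and Mitchell(2012)]{lecue}
Lecu\'e, G. and Mitchell, C. (2012). Oracle inequalities for cross-validation type procedures. \emph{Electron. J. Stat.} \textbf{6}, 1803--1837.

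\bibitem[Moriyama(2026)]{moriyama}
Moriyama, T. (2026). On large bandwidth matrix values kernel smoothed estimators for multi-index models. arXiv:2603.03763.

\bibitem[Nadaraya(1964)]{nadaraya}
Nadaraya, E. A. (1964). On estimating regression. \emph{Theory Probab. Appl.} \textbf{9}, 141--142.

\bibitem[Spiegelman and Sacks(1980)]{ss}
Spiegelman, C. and Sacks, J. (1980). Consistent window estimation in nonparametric regression. \emph{Ann. Statist.} \textbf{8}, 240--246.

\bibitem[Stone(1977)]{stone77}
Stone, C. J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.} \textbf{5}, 595--620.

\bibitem[Stone(1982)]{stone82}
Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} \textbf{10}, 1040--1053.

\bibitem[van der Vaart et al.(2006)]{vdv}
van der Vaart, A. W., Dudoit, S. and van der Laan, M. J. (2006). Oracle inequalities for multi-fold cross validation. \emph{Statist. Decisions} \textbf{24}, 351--371.

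\bibitem[Watson(1964)]{watson}
Watson, G. S. (1964). Smooth regression analysis. \emph{Sankhy\=a Ser. A} \textbf{26}, 359--372.

\end{thebibliography}

\end{document}
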